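# A short proof of the sharp weighted estimates for the heat equation with an inverse square potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bhimani, Haque and Ikeda on decay estimates for $e^{-t(-\Delta+a|x|^{-2})}$ between power-weighted Lebesgue spaces. Starting from the same heat kernel bounds, we obtain the estimate from one pointwise inequality, using only Hölder's inequality and Tonelli's theorem. The original statement includes one boundary case in which the estimate is false. We disprove that case, prove all the others, and also cover the Lebesgue exponents $1$ and $\infty$.

## 1. Introduction

### 1.1. Fixed-time estimates in weighted Lebesgue spaces

Let $d\ge2$ and $a\ge a_*:=-(\frac{d-2}{2})^2$. This note concerns the solution $u(t)=e^{-t\mathcal L_a}f$ of

$$
\partial_tu+\mathcal L_au=0,\qquad u(0)=f,\qquad \mathcal L_a=-\Delta+a|x|^{-2},
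\tag{1.1}
$$

on $(0,\infty)\times\mathbb R^d$. Here $\mathcal L_a$ is the Friedrichs extension from $C_c^\infty(\mathbb R^d\setminus\{0\})$. The semigroup acts through its integral kernel on the spaces $L^q_s$, normed by $\|f\|_{L^q_s}=\||\cdot|^sf\|_{L^q}$. Given pairs $(q_1,s_1)$ and $(q_2,s_2)$, put

$$
\sigma_\mp=\frac{d-2}{2}\mp\frac12\sqrt{(d-2)^2+4a},\qquad \tau_j=s_j+\frac d{q_j}\quad(j=1,2).
\tag{1.2}
$$

Our purpose is to simplify the proof of the main result of Bhimani–Haque–Ikeda [1, Theorem 1.1], on which their study of the Hardy–Hénon equation rests. Its correct form is as follows.

**Theorem 1.1.** *Let $s_1,s_2\in\mathbb R$ and $q_1,q_2\in(1,\infty)$. There is a constant $C$ such that*

$$
\|e^{-t\mathcal L_a}f\|_{L^{q_2}_{s_2}}\le C\,t^{-\frac d2\left(\frac1{q_1}-\frac1{q_2}\right)-\frac{s_1-s_2}{2}}\|f\|_{L^{q_1}_{s_1}}
\qquad\text{for all } t>0,\ f\in L^{q_1}_{s_1}
\tag{1.3}
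$$

*if and only if the following three conditions hold:*

$$
\sigma_-<\tau_2\le\tau_1<\sigma_++2,
\tag{1.4}
$$

$$
s_2\le s_1,
\tag{1.5}
$$

$$
\tau_2<\tau_1\quad\text{whenever }q_2<q_1.
\tag{1.6}
$$

*The same is true for $q_1,q_2\in[1,\infty]$, provided equality is allowed in the first inequality of (1.4) when $q_2=\infty$, and in the last when $q_1=1$.*

**Remark 1.1 (the correction).** The statement in [1] omits (1.6). It therefore also asserts (1.3) when

$$
\sigma_-<\tau_2=\tau_1<\sigma_++2,\qquad s_2<s_1.
\tag{1.7}
$$

Theorem 1.1 shows that (1.3) fails for all such parameters, and it contains every other assertion of [1, Theorem 1.1].

1. The failure can be checked directly. Take $d=3$, $a=0$, $(q_1,s_1)=(3,\frac12)$ and $(q_2,s_2)=(2,0)$, so that $\tau_1=\tau_2=\frac32\in(0,3)$. Then (1.3) reads $\|e^{t\Delta}f\|_{L^2}\le C\||x|^{1/2}f\|_{L^3}$. Choosing $f=|x|^{-3/2}1_{\{1<|x|<R\}}$ and letting $t\to0$ gives
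$$(4\pi\log R)^{1/2}\le C(4\pi\log R)^{1/3},$$
which is false for large $R$.

2. The treatment of (1.7) in [1] uses the inequality $\|G*f\|_{L^q}\lesssim\|G\|_{L^{1,q}}\|f\|_{L^{q,\infty}}$ for a Gaussian $G$. This inequality fails for $f=(1+|x|)^{-d/q}$, since $G*f\gtrsim f\notin L^q$.

3. The exponents chosen in [1, proof of Lemma 4.3] for the nonlinear problem do not fall under (1.7).

**Remark 1.2 (earlier work).** Besides [1], the closest results are the following.

1. The case $a=0$:
   - For $q_1\le q_2$, see Chikami–Ikeda–Taniguchi [3, Lemma 2.1].
   - The Lorentz space version of Chikami–Ikeda–Taniguchi–Tayachi [4, Proposition 3.1] already excludes (1.7). We claim no novelty for the failure of that case when $a=0$.
   - Hatano–Ikeda [6, Proposition 3.1] prove a Herz space version by dyadic decomposition, in three steps according to the signs of the weights.

2. The case $a\ge a_*$:
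   - The unweighted estimate goes back to Ioku–Metafune–Sobajima–Spina [7, Theorem 5.1].
   - For $q_1=q_2$, Metafune–Negro–Spina [11, Proposition 12.2] treat kernels of the form (2.1) in weighted spaces.

**Remark 1.3 (the method and its sources).**

1. The proof in [1] splits the kernel into four regions. The main region is then divided into six cases according to $s_1$ and $s_2$. These require Young's inequality, Lorentz spaces, a duality lemma, and a lemma choosing eleven auxiliary exponents. We replace all of this by the pointwise bound
$$|x|^{s_2}|e^{-\mathcal L_a}f(x)|\lesssim U(x)F(x).$$
Here $U$ is an explicit weight, and $F(x)$ is the $L^{q_1}_{s_1}$ norm of $f$ localized near $x$. The function $F$ lies in both $L^{q_1}$ and $L^\infty$, so Hölder's inequality finishes the proof. The signs of $a$, $s_1$ and $s_2$ play no role.

2. The only non-elementary input is the kernel bound, Theorem 2.1, which [1] also takes from the literature. It does not involve the spaces $L^q_s$, and for $a=0$ it is immediate from the Gaussian formula.

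3. Taking a global norm of local norms is the classical idea behind Wiener amalgam spaces [5]; see [2, Section 2] for the heat semigroup. Merz [9, Section 3] uses a version on unit cubes to prove an unweighted $L^2\to L^q$ bound for fractional Hardy operators. The step moving the weight from $x$ to $y$ is a form of Peetre's inequality.

4. The scaling reduction is standard. In the necessity part, the tests near the origin and on distant balls follow [1], where they are credited to [8] and [12] respectively. The test on large annuli detects the missing condition (1.6).

Section 2 fixes notation and states the kernel bounds. Section 3 contains the proof of Theorem 1.1.

## 2. Preliminaries

**Notations.** We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d,a,q_1,q_2,s_1,s_2$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. We write $\alpha\vee\beta=\max(\alpha,\beta)$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\mathbb R^d)}$, and $q'$ is the exponent conjugate to $q$. The open ball with center $x$ and radius $\rho$ is $B(x,\rho)$, and $B=B(0,1)$.

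### 2.1. Heat kernel bounds

Denote by $g_a(t,x,y)$ the integral kernel of $e^{-t\mathcal L_a}$, and set $w(x)=(1\vee|x|^{-1})^{\sigma_-}$. We need the following result, which we state only at time $1$.

**Theorem 2.1** (Metafune–Negro–Spina [10, Theorem 6.2]). *For $d\ge2$ and $a\ge a_*$ there are $c_1,c_2>0$ such that, for all $x,y\ne0$,*

$$
w(x)w(y)\,e^{-|x-y|^2/c_1}\lesssim g_a(1,x,y)\lesssim w(x)w(y)\,e^{-|x-y|^2/c_2}.
\tag{2.1}
$$

## 3. Proof of the dissipative estimates

Throughout, $q_1,q_2\in[1,\infty]$. The homogeneity of $\mathcal L_a$ and a change of variables give

$$
(e^{-t\mathcal L_a}f)(\sqrt t\,\cdot)=e^{-\mathcal L_a}\big[f(\sqrt t\,\cdot)\big],\qquad
\|f(\sqrt t\,\cdot)\|_{L^{q_j}_{s_j}}=t^{-\tau_j/2}\|f\|_{L^{q_j}_{s_j}}.
$$

The power of $t$ in (1.3) is $-(\tau_1-\tau_2)/2$, so (1.3) is equivalent to its case $t=1$.

Define

$$
U(x)=\begin{cases}|x|^{s_2-\sigma_-},&x\in B,\\ |x|^{s_2-s_1},&x\notin B,\end{cases}
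\qquad
V(y)=\begin{cases}|y|^{-s_1-\sigma_-},&y\in B,\\ 1,&y\notin B.\end{cases}
$$

Recall that $|x|^b\in L^q(B)$ exactly when $b+d/q>0$, with equality allowed if $q=\infty$. Since $\sigma_++2=d-\sigma_-$, the first and last inequalities of (1.4), including their endpoint versions, are respectively equivalent to

$$
U\in L^{q_2}(B)\qquad\text{and}\qquad V\in L^{q_1'}(B).
\tag{3.1}
$$

In both parts of the proof we write $h=|\cdot|^{s_1}|f|$, so that $\|h\|_{q_1}=\|f\|_{L^{q_1}_{s_1}}$.

**Proof of Theorem 1.1 (sufficiency).** Suppose that (1.4)–(1.6) hold. With $m(x)=1\vee|x|$, we have

$$
|x|^{s_2}w(x)=U(x)m(x)^{s_1},\qquad |y|^{-s_1}w(y)=V(y)m(y)^{-s_1}.
$$

Since $\log m$ is $1$-Lipschitz, $(m(x)/m(y))^{s_1}\le e^{|s_1||x-y|}$. The Gaussian in (2.1) absorbs this factor, so

$$
|x|^{s_2}\,g_a(1,x,y)\,|y|^{-s_1}\lesssim U(x)\,e^{-2|x-y|}\,V(y).
$$

Put $F(x)=\|e^{-|x-\cdot|}h\|_{q_1}$. Hölder's inequality in $y$ gives

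$$
|x|^{s_2}\int_{\mathbb R^d} g_a(1,x,y)|f(y)|\,dy
\lesssim U(x)\,\big\|e^{-|x-\cdot|}V\big\|_{q_1'}\,F(x)
\lesssim U(x)F(x).
\tag{3.2}
$$

The last step holds because the middle factor is at most $\|V\|_{L^{q_1'}(B)}+\|e^{-|\cdot|}\|_{q_1'}$, which is finite by (3.1).

Clearly $\|F\|_\infty\le\|h\|_{q_1}$. If $q_1<\infty$, Tonelli's theorem also gives $\|F\|_{q_1}=\|e^{-|\cdot|}\|_{q_1}\|h\|_{q_1}$. Since $F^p\le\|F\|_\infty^{p-q_1}F^{q_1}$ for $q_1\le p<\infty$, we obtain

$$
\|F\|_p\lesssim\|h\|_{q_1}\qquad(q_1\le p\le\infty).
\tag{3.3}
$$

Take $p=q_1\vee q_2$ and $\frac1r=\frac1{q_2}-\frac1p$. Then $U\in L^r(B^c)$. Indeed, if $q_1\le q_2$, then $r=\infty$ and this is (1.5). Otherwise $s_2-s_1+\frac dr=\tau_2-\tau_1<0$ by (1.6).

Now (3.1)–(3.3) and Hölder's inequality yield

$$
\|e^{-\mathcal L_a}f\|_{L^{q_2}_{s_2}}
\lesssim\|UF\|_{q_2}
\le\|U\|_{L^{q_2}(B)}\|F\|_\infty+\|U\|_{L^r(B^c)}\|F\|_p
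\lesssim\|f\|_{L^{q_1}_{s_1}}.\qquad\square
$$

**Proof of Theorem 1.1 (necessity).** Suppose that (1.3) holds at $t=1$. All test functions below are nonnegative, bounded, and compactly supported in $\mathbb R^d\setminus\{0\}$.

*Near the origin.* For $x,y\in B\setminus\{0\}$, (2.1) gives $|x|^{s_2}g_a(1,x,y)|y|^{-s_1}\gtrsim U(x)V(y)$. Hence, for $f$ supported in $B$,

$$
\|U\|_{L^{q_2}(B)}\int_BVh\,dy\lesssim\|e^{-\mathcal L_a}f\|_{L^{q_2}_{s_2}}\lesssim\|h\|_{q_1}.
$$

Taking the supremum over such $h$ with $\|h\|_{q_1}=1$ gives $\|U\|_{L^{q_2}(B)}\|V\|_{L^{q_1'}(B)}<\infty$. Both factors are positive, so (3.1) holds. This proves the first and last inequalities of (1.4).

*Near infinity.* Let $E\subset B^c$ be bounded and open, and set

$$
f=|\cdot|^{-\tau_1}1_E,\qquad E'=\{x:B(x,1)\subset E\}.
$$

If $x\in E'$, then $|x|\ge2$, so $|y|\sim|x|$ and $g_a(1,x,y)\gtrsim1$ for $y\in B(x,1)$. Thus $e^{-\mathcal L_a}f(x)\gtrsim|x|^{-\tau_1}$ on $E'$. By (1.3), uniformly in $E$,

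$$
\big\||x|^{s_2-\tau_1}\big\|_{L^{q_2}(E')}\lesssim\big\||x|^{s_1-\tau_1}\big\|_{L^{q_1}(E)}.
\tag{3.4}
$$

First take $E=B(z,2)$ with $|z|=R\ge3$, so that $E'\supset B(z,1)$. Then (3.4) gives $R^{s_2}\lesssim R^{s_1}$, and letting $R\to\infty$ proves (1.5). If $q_1\le q_2$, then (1.5) implies $\tau_2\le\tau_1$, and we are done.

If $q_2<q_1$, take $E=\{1<|x|<2R\}$, so that $E'\supset\{2<|x|<R\}$. In polar coordinates, (3.4) gives

$$
\left(\int_2^R\rho^{(\tau_2-\tau_1)q_2}\,\frac{d\rho}{\rho}\right)^{1/q_2}\lesssim\big(\log(2R)\big)^{1/q_1}.
$$

If $\tau_2\ge\tau_1$, the left side is at least $(\log(R/2))^{1/q_2}$. This is impossible for large $R$, because $1/q_2>1/q_1$. Therefore $\tau_2<\tau_1$, which proves (1.6) and the middle inequality of (1.4). $\square$
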